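\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dm}{D^-_{\operatorname{coh}}}
\newcommand{\Dq}{D_{\operatorname{Qcoh}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Spec}{Spec}
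\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\cd}{cd}

\title[Multiplicity and descent]{Multiplicity bounds for descent of generation in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{derived categories, strong generator, Rouquier dimension, proper descent, multiplicity, perfectoid rings}

\begin{document}

\begin{abstract}
Let $\pi\colon Y\to X$ be a proper surjective morphism of Noetherian schemes, and let $e$ be the largest multiplicity of $X$ at a closed point, with every associated component counted. If $X$ is affine, we show that each bounded coherent complex on $X$ is built from derived pushforwards along $\pi$ with at most $e-1$ cones. This bound is independent of $\pi$, holds in every characteristic, and is optimal. If $X$ has cohomological dimension $q$, then $(q+1)e-1$ cones suffice, and an example shows that $e+q-1$ need not. Explicit bounds on generation time follow.
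\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A singular scheme $X$ is often studied through a proper surjective morphism $\pi\colon Y\to X$ with a simpler source, such as a resolution or an alteration. Generation in the sense of \cite{BvdB03,Rou08} measures how much of $\Db(X)$ is visible from $Y$. For a collection of objects $\mathcal S$, write $\langle\mathcal S\rangle_n$ for the objects obtained from $\mathcal S$ by shifts, finite sums, retracts, and at most $n-1$ cones. An object $G$ is a \textit{classical generator} if the subcategories $\langle G\rangle_n$ exhaust the category, and a \textit{strong generator} if one of them does.

Lank proved that $\RR\pi_\ast$ preserves classical generators when $X$ is Noetherian, $J\textrm{-}2$, and of finite Krull dimension \cite[Theorem E]{Lan23}. For affine $X$, he deduced a bound on Rouquier dimension which involves the number of cones needed to build $\cO_X$ from the pushforward of a generator \cite[Corollary F]{Lan23}. Dey and Lank, adapting an argument of Aoki \cite{Aok21}, extended the theorem to all Noetherian schemes and to strong generators \cite[Lemma 3.9, Proposition 3.10]{DL24}. They showed that
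\begin{displaymath}
    \ell(\pi):=\inf\{n : \Db(X)=\langle \RR\pi_\ast\Db(Y)\rangle_n\}
\end{displaymath}
is finite for each $\pi$. These results give no estimate for $\ell(\pi)$.

It is known that $\ell(\pi)=1$ when $\cO_X\to\RR\pi_\ast\cO_Y$ splits \cite[Theorem 1.2]{LO24}. By Bhatt's derived direct summand theorem, this is always so when $X$ is regular and affine \cite{Bha18}. For birational $\pi$, the number of cones has been proposed as a measure of the singularities of $X$ in \cite{DLMV25}; see also \cite{BDS26}.

We bound $\ell(\pi)$, for all $\pi$ at once, by two classical invariants of $X$. The first is the quasi-coherent cohomological dimension $\cd(X)$. It is finite, at most $\dim X$, and zero if $X$ is affine. The second is the \textit{multiplicity} $e(X)$. For a variety or a Cohen--Macaulay scheme, this is the supremum of the Hilbert--Samuel multiplicities at closed points. In general, embedded and lower dimensional components are counted too; see Definition~\ref{def:multiplicity}. The following is Theorem~\ref{thm:main}.

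\begin{introthm}\label{introthm:main}
    If $\pi\colon Y\to X$ is a proper surjective morphism of Noetherian schemes, then
    \begin{displaymath}
        \ell(\pi)\leq(\cd(X)+1)\cdot e(X).
    \end{displaymath}
    In particular, $\ell(\pi)\leq e(X)$ when $X$ is affine.
\end{introthm}

No excellence, reducedness, separatedness, or base field is assumed. The case of an affine scheme of multiplicity one is the derived direct summand theorem, which we use and do not reprove. The next result, Corollary~\ref{cor:time}, gives an explicit factor in place of the unknown one in \cite[Corollary F]{Lan23}.

\begin{introcor}\label{introcor:time}
    In the setting of Theorem~\ref{introthm:main}, let $G$ be a strong generator for $\Db(Y)$ with generation time $g$. Then $\RR\pi_\ast G$ has generation time at most $(g+1)(\cd(X)+1)e(X)-1$ in $\Db(X)$.
\end{introcor}

Simple examples give $\ell(\pi)\geq e(X)+\cd(X)$, and one might expect this sum to be the true bound. It is not. The following is contained in Theorem~\ref{thm:sharp}.

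\begin{introthm}\label{introthm:sharp}
    Equality holds in Theorem~\ref{introthm:main} for:
    \begin{enumerate}
        \item a resolution of an affine complex variety with an isolated singularity, in every positive dimension and every multiplicity;
        \item a finite cover of a smooth projective variety, in every dimension;
        \item a finite cover of a threefold with $e(X)=2$ and $\cd(X)=1$.
    \end{enumerate}
\end{introthm}

Thus the optimal constant is determined for affine schemes, for regular schemes, and for the first case that is neither. For the remaining values of $e=e(X)$ and $q=\cd(X)$, we only show that it lies between $e+q$ and $e(q+1)$.

As in \cite{Aok21}, we express descent as tensor nilpotence of a map, in the manner of Mathew \cite{Mat16} and Bhatt--Scholze \cite[\S 11]{BS17}. The idea for the bound is the following. A complete local domain of multiplicity $e$ over an infinite field is a cover of degree $e$ of a regular ring. After a suitable base change it breaks into $e$ sheets, and each sheet lifts to $Y$. In mixed characteristic there need be no such cover. There we obtain the sheets by factoring the equation of a hypersurface in a ring of Witt vectors; see Theorem~\ref{thm:factor}.

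\begin{notation}
    Rings are commutative and varieties are integral. For a Noetherian scheme $X$, the categories $\Db(X)\subseteq\Dm(X)\subseteq\Dq(X)$ consist of the complexes with bounded coherent, bounded above coherent, and quasi-coherent cohomology. We write $R^+$ for an absolute integral closure of a domain $R$, and $W(C)$ for the Witt vectors of a perfect ring $C$.
\end{notation}

\section{Generation and multiplicity}
\label{sec:generation}

This section sets up the invariants in Theorem~\ref{introthm:main}, along with one tool for upper bounds and one for lower bounds. Throughout, $\pi\colon Y\to X$ is a proper surjective morphism of Noetherian schemes.

\begin{definition}(\cite{BvdB03,Rou08})
    Let $\mathcal S$ be a collection of objects in a triangulated category $\mathcal T$. Then $\langle\mathcal S\rangle_1$ consists of the retracts of finite sums of shifts of objects in $\mathcal S$. For $n\geq2$, $\langle\mathcal S\rangle_n$ consists of the retracts of extensions of an object in $\langle\mathcal S\rangle_1$ by one in $\langle\mathcal S\rangle_{n-1}$. Allowing arbitrary coproducts defines $\overline{\langle\mathcal S\rangle}_n$. The \textbf{generation time} of $G$ is the least $g$ with $\langle G\rangle_{g+1}=\mathcal T$. The \textbf{Rouquier dimension} $\dim\mathcal T$ is the least generation time of an object.
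\end{definition}

\begin{definition}
    Define $\phi$ by the distinguished triangle
    \begin{displaymath}
        J\xrightarrow{\phi}\cO_X\to\RR\pi_\ast\cO_Y\to J[1].
    \end{displaymath}
    We denote its $n$-th derived tensor power by $\phi^n\colon J^{\otimes n}\to\cO_X$. Note that $J^{\otimes n}$ lies in $\Dm(X)$.
\end{definition}

\begin{lemma}\label{lem:nilpotence}
    If $\phi^n=0$, then $\Dq(X)=\langle\RR\pi_\ast\Dq(Y)\rangle_n$ and $\ell(\pi)\leq n$.
\end{lemma}

\begin{proof}
    Each $E\in\Dq(X)$ is a retract of the cone of $\phi^n\Lo E$. This cone is an iterated extension of the $n$ objects
    \begin{displaymath}
        \RR\pi_\ast\cO_Y\Lo J^{\otimes i}\Lo E\cong\RR\pi_\ast\LL\pi^\ast(J^{\otimes i}\Lo E),\qquad 0\leq i<n.
    \end{displaymath}
    This gives the first claim, and shows that $\Db(X)\subseteq\langle\RR\pi_\ast\Dm(Y)\rangle_n$. By \cite[Lemma 3.8]{DL24}, an object of $\Db(X)$ in $\langle\RR\pi_\ast\Dm(Y)\rangle_n$ lies in $\langle\RR\pi_\ast\Db(Y)\rangle_n$.
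\end{proof}

\begin{lemma}\label{lem:coghost}
    Let $E_0\to E_1\to\cdots\to E_n$ be maps in $\Db(X)$ which are each killed by $\LL\pi^\ast$. If their composite is nonzero, then $\ell(\pi)\geq n+1$.
\end{lemma}

\begin{proof}
    This is the usual coghost lemma. By adjunction, each map induces zero on $\Hom(-,E)$ for $E\in\langle\RR\pi_\ast\Db(Y)\rangle_1$. By induction, the composite does so for $E\in\langle\RR\pi_\ast\Db(Y)\rangle_n$. Hence $E_n$ is not such an object.
\end{proof}

\begin{definition}\label{def:multiplicity}
    Let $M$ be a finitely generated module over a Noetherian local ring $R$, and let $e(-)$ denote Hilbert--Samuel multiplicity. The \textbf{arithmetic degree} of $M$, cf.\ \cite{BM93}, is
    \begin{displaymath}
        \adeg(M)=\sum_{\mathfrak p\in\Ass M}\operatorname{length}_{R_{\mathfrak p}}\big(H^0_{\mathfrak p}(M)_{\mathfrak p}\big)\cdot e(R/\mathfrak p).
    \end{displaymath}
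    The \textbf{multiplicity} $e(X)$ is the supremum of $\adeg(\widehat{\cO}_{X,x})$ over the closed points $x$ of $X$. If it is infinite, our bounds are vacuous.
\end{definition}

\begin{example}\label{ex:unmixed}
    If all associated primes of $M$ have the same dimension, then $\adeg(M)=e(M)$ by the associativity formula. This applies to the complete local rings of a variety and of a Cohen--Macaulay scheme.
\end{example}

\begin{lemma}\label{lem:filtration}
    Let $M$ be as in Definition~\ref{def:multiplicity}. Then $M$ has a finite filtration whose quotients are torsion-free of rank one over domains $R/\mathfrak p_i$, with $\sum_i e(R/\mathfrak p_i)=\adeg(M)$.
\end{lemma}

\begin{proof}
    Take $\mathfrak p$ maximal in $\Ass M$ and set $M'=H^0_{\mathfrak p}(M)$. Then $\Ass M'=\{\mathfrak p\}$, $\Ass(M/M')=\Ass M\setminus\{\mathfrak p\}$, and $\adeg(M)=\adeg(M')+\adeg(M/M')$. By induction it suffices to treat $M'$. It embeds in $M'_{\mathfrak p}$, and we intersect it with a composition series of $M'_{\mathfrak p}$.
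\end{proof}

\section{Factoring a hypersurface}
\label{sec:factor}

This section supplies the input needed in mixed characteristic. Let $k$ be a perfect field of characteristic $p$ and $A=W(k)[[x_1,\ldots,x_d]]$. We abbreviate the sequence of variables to $x$.

\begin{theorem}\label{thm:factor}
    Let $F\in A\setminus pA$ be a prime element whose constant term has $p$-adic valuation $a<\infty$, and set $R_0=A/(F)$. There exist a faithfully flat $A$-algebra $A'$ and elements $\xi_1,\ldots,\xi_a\in A'$ such that:
    \begin{enumerate}
        \item $F$ is a unit multiple of $\xi_1\cdots\xi_a$ in $A'$;
        \item each ring map $R_0\to A'/(\xi_i)$ factors through a $p$-adically complete $R_0^+$-algebra.
    \end{enumerate}
\end{theorem}

The model is the theorem of Fargues and Fontaine which factors primitive Witt vectors, over the valuation ring of a complete algebraically closed field, into elements of degree one \cite[Chapitre 2]{FF18}. The point here is to keep $A'$ flat over $A$.

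\subsection{Proofs}

We call a finite sequence in a ring \textbf{Koszul-regular} if it generates a proper ideal and has no higher Koszul homology. Big Cohen--Macaulay algebras are always balanced, and perfectoid rings are those of \cite[\S 3]{BMS18}.

\begin{remark}\label{rmk:facts}
    We use the following known results.
    \begin{enumerate}
        \item[(a)] Koszul-regularity of a sequence depends only on its length and on the radical of the ideal it generates. Indeed, Koszul grade agrees with \v{C}ech grade \cite[\S 2]{HM07}.
        \item[(b)] Let $(R,\mathfrak m)$ be Noetherian local. If a system of parameters is Koszul-regular in an $R$-algebra, then it is quasi-regular there, so the $\mathfrak m$-adic completion of that algebra is big Cohen--Macaulay \cite[Theorem 8.5.1, Corollary 8.5.3]{BH98}. Over a regular local ring, big Cohen--Macaulay algebras are faithfully flat \cite{HH92}.
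        \item[(c)] Perfectoid rings are reduced. Suppose $S$ is perfectoid and $f_1,\ldots,f_n\in S$ have compatible $p$-power roots. Then the $p$-adic completion of $S/(f_1^{1/p^\infty},\ldots,f_n^{1/p^\infty})$ and the $(p,f_1,\ldots,f_n)$-adic completion of $S$ are perfectoid \cite[\S 2.1]{CS24}.
        \item[(d)] (Andr\'e's flatness lemma) Every perfectoid ring has a $p$-completely faithfully flat perfectoid extension in which all elements have compatible $p$-power roots \cite[Theorem 7.14]{BS22}.
        \item[(e)] Let $B$ be perfectoid, with compatible $p$-power roots of $p$ defining $p^\flat\in B^\flat$. Then $B^\flat$ is $p^\flat$-adically complete, and the kernel of the surjection $\theta\colon W(B^\flat)\to B$ is generated by the nonzerodivisor $p-[p^\flat]$. For $C$ perfect, each ring map $W(C)\to B$ is induced by a unique map $C\to B^\flat$. See \cite[\S 3]{BMS18} and \cite[\S 2.1]{FF18}.
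        \item[(f)] Let $R$ be a complete local domain of mixed characteristic. Every perfectoid big Cohen--Macaulay $R$-algebra with compatible $p$-power roots of $p$ maps, as an $R$-algebra, to a perfectoid big Cohen--Macaulay $R^+$-algebra. See \cite[\S 4]{MS21}, which builds on \cite{And20}.
    \end{enumerate}
\end{remark}

For a perfect $k[[x]]$-algebra $C$, the Frobenius lift $x_j\mapsto x_j^p$ on $A$ gives a map $A\to W(C)$. It is natural in $C$ and sends $x_j$ to $[x_j]$. Set $\overline C=C/\sqrt{(x)}$, which is again perfect. The image of $F$ in $W(\overline C)$ is its constant term, so it is $p^a$ times a unit.

\begin{lemma}\label{lem:radical}
    If $G\in W(C)$ is $p^n$ times a unit in $W(\overline C)$ for some $n\geq1$, then $\sqrt{(x,G)}=\sqrt{(x,p)}$ in $W(C)$.
\end{lemma}

\begin{proof}
    Write $G=\sum_{j<n}[g_j]p^j+p^nv$. Each $g_j$ lies in $\sqrt{(x)C}$, and $v$ is a unit modulo $(x,p)$. So $G\in\sqrt{(x,p)}$. As $W(C)$ is $p$-adically complete, $v$ is a unit modulo $(x)$.

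    For the other inclusion, choose $m$ such that each $g_j$ lies in $(x^{1/p^m})C$. An element $\sum_i c_ix_i^{1/p^m}$ has Teichm\"uller lift congruent to $\big(\sum_i[c_ix_i^{1/p^m}]^{1/p^n}\big)^{p^n}$ modulo $p^{n+1}$. Hence $[g_j]\in\sqrt{(x)}+(p^{n+1})$. Therefore $G\equiv p^n(v+pw)$ modulo $\sqrt{(x)}$ for some $w$. Since $v+pw$ is also a unit modulo $(x)$, we get $p\in\sqrt{(x,G)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
    For $0\leq i\leq a$, we construct a perfect $k[[x]]$-algebra $C$ and a factorization $F=\xi_1\cdots\xi_iG$ in $W(C)$ such that:
    \begin{enumerate}
        \item[(i)] $x$ is Koszul-regular in $C$;
        \item[(ii)] each $\xi_j$ maps to $p$ in $W(\overline C)$;
        \item[(iii)] each $R_0\to W(C)/(\xi_j)$ factors through a $p$-adically complete $R_0^+$-algebra.
    \end{enumerate}
    By (ii), $G$ is then $p^{a-i}$ times a unit in $W(\overline C)$. For $i=0$, take the perfection of $k[[x]]$. Suppose the data are given for some $i<a$.

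    First, we construct a perfectoid ring in which $G$ vanishes. The $p$-adic completion of $W(C)\otimes_{\mathbb Z_p}\mathbb Z_p[p^{1/p^\infty}]$ is perfectoid. Let $S$ be the extension of it given by Remark~\ref{rmk:facts}(d). Then $S$ is $p$-torsion-free and $S/pS$ is faithfully flat over $C$, so $x,p$ is Koszul-regular in $S$. By Lemma~\ref{lem:radical} and Remark~\ref{rmk:facts}(a), so is $x,G^{1/p^n}$ for every $n$.

    Set $T=S/(G^{1/p^\infty})$. This is an $R_0$-algebra because $G$ divides $F$. It is also the colimit of the Koszul complexes $K(G^{1/p^n};S)$. Indeed, the transition maps on $H_1$ are multiplication by positive fractional powers of $G$, and these vanish because $S$ is reduced. Hence
    \begin{displaymath}
        K(x;T)\simeq\operatorname{colim}_n K(x,G^{1/p^n};S),
    \end{displaymath}
    and $x$ is Koszul-regular in $T$. Now $x$ is a system of parameters of $R_0$, with $p^a\in(x)R_0$. By Remark~\ref{rmk:facts}(b) and (c), the $(p,x)$-adic completion of $T$ is a perfectoid big Cohen--Macaulay $R_0$-algebra. By (f), it maps to a perfectoid big Cohen--Macaulay $R_0^+$-algebra $B$.

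    Next, set $C'=B^\flat$ and $\xi_{i+1}=p-[p^\flat]$. By Remark~\ref{rmk:facts}(e), the map $W(C)\to B$ comes from a map $C\to C'$, and $W(C')/(\xi_{i+1})=B$. As $G$ vanishes in $B$, it is divisible by $\xi_{i+1}$ in $W(C')$. Conditions (ii) and (iii) persist for the old factors, and (iii) holds for the new one.

    To check (ii) for $\xi_{i+1}$, we must show $p^\flat\in\sqrt{(x)C'}$. The ring $B/(x^{1/p^\infty})$ is killed by $p^a$. So it is $p$-adically complete, hence perfectoid, hence reduced. Thus $p^{1/p}\in(x^{1/p^\infty})B$. Since $C'/(p^\flat)=B/(p)$, it follows that
    \begin{displaymath}
        (p^\flat)^{1/p}\big(1-c\,(p^\flat)^{1-1/p}\big)\in\sqrt{(x)C'}
    \end{displaymath}
    for some $c\in C'$. The second factor is a unit by completeness, which proves (ii).

    To check (i), note that $\xi_{i+1},x$ is a regular sequence in $W(C')$ because $B$ is big Cohen--Macaulay. By Lemma~\ref{lem:radical}, $p,x$ is Koszul-regular in $W(C')$. That is, $x$ is Koszul-regular in $C'$. This completes the induction.

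    Finally, take $i=a$ and let $A'$ be the $(p,x)$-adic completion of $W(C)$. It is faithfully flat over $A$ by (i) and Remark~\ref{rmk:facts}(b). The element $G$ is a unit modulo $(p,x)$, so it is a unit in $A'$.
\end{proof}

\section{Uniform descent}
\label{sec:descent}

This section proves the main result.

\begin{theorem}\label{thm:main}
    Let $\pi\colon Y\to X$ be a proper surjective morphism of Noetherian schemes with $e(X)$ finite, and set $n=(\cd(X)+1)e(X)$. Then $\phi^n=0$. Consequently,
    \begin{displaymath}
        \Db(X)=\langle\RR\pi_\ast\Db(Y)\rangle_n\quad\text{and}\quad\Dq(X)=\langle\RR\pi_\ast\Dq(Y)\rangle_n.
    \end{displaymath}
\end{theorem}

\begin{example}
    Let $X$ be an affine variety over a perfect field of positive characteristic. The theorem bounds $\ell(\pi)$ by $e(X)$ for every iterate $\pi$ of Frobenius, although the degrees of these morphisms are unbounded when $\dim X>0$.
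\end{example}

\begin{example}
    Let $X\subseteq\mathbb P^m$ be a projective variety of degree $\delta$ over an algebraically closed field. Then $\ell(\pi)\leq\delta$ for every $\pi$, with no factor for cohomological dimension. Indeed, the affine cone over $X$ has multiplicity $\delta$. Let $U$ be the complement of its vertex. By Nagata compactification, $Y\times_XU\to U$ extends to a proper surjective morphism onto the cone. So the theorem and flat base change show that $\phi^\delta$ vanishes on $U$. Pullback along the affine morphism $U\to X$ is faithful, because $\cO_X$ is a summand of the pushforward of $\cO_U$. Hence $\phi^\delta=0$.
\end{example}

\subsection{Proofs}

We begin with the case where $X=\Spec R$ is affine.

\begin{definition}
    For $N\in D(R)$, let $\nu_\pi(N)$ be the infimum of the integers $m\geq0$ with the following property: for every $E\in\Dm(R)$ and every map $u\colon E\to N$, the composite $u\circ(\phi^m\Lo E)$ is zero.
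\end{definition}

\begin{lemma}\label{lem:index}
    The following hold.
    \begin{enumerate}
        \item For a distinguished triangle $N'\to N\to N''\to N'[1]$, we have $\nu_\pi(N)\leq\nu_\pi(N')+\nu_\pi(N'')$. Passing to a retract does not increase $\nu_\pi$.
        \item We have $\nu_\pi(N)\leq1$ if $N\in\RR\pi_\ast\Dq(Y)$. The same holds if $N$ is a module over an $R$-algebra $B$ such that $R\to B$ factors through $R\to\RR\Gamma(Y,\cO_Y)$ in $D(R)$.
        \item If $A\to R$ is a ring map, $A'$ is a faithfully flat $A$-algebra, and $N$ is an $R$-module, then $\nu_\pi(N)\leq\nu_\pi(N\otimes_AA')$.
        \item If $\pi'$ is the base change of $\pi$ to a Noetherian $R$-algebra $R'$, and $N\in D(R')$, then $\nu_\pi(N)\leq\nu_{\pi'}(N)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (1), put $m=\nu_\pi(N'')$. Then $u\circ(\phi^m\Lo E)$ lifts to $N'$, and its source is again in $\Dm(R)$. The claim on retracts is clear.

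    In (2), adjunction shows that $u$ factors through $E\to\RR\pi_\ast\cO_Y\Lo E$ in the first case, and through $E\to B\Lo_RE$ in the second. Both maps vanish on composition with $\phi\Lo E$.

    For (3), an object $E\in\Dm(R)$ is represented by a bounded above complex of finite free modules. So $\Hom(E,N\otimes_AA')=\Hom(E,N)\otimes_AA'$, and $\Hom(E,N)$ injects into this.

    For (4), the map $\phi\Lo_RR'$ factors through the corresponding map $\phi'$ for $\pi'$. Now apply the definition of $\nu_{\pi'}$ to the adjoint $E\Lo_RR'\to N$ of $u$.
\end{proof}

The next lemma is a known consequence of Bhatt's theorems on killing coherent cohomology.

\begin{lemma}\label{lem:bhatt}
    Let $R$ be a complete local domain of residue characteristic $p>0$, and let $B$ be a $p$-adically complete $R^+$-algebra. Then $\nu_\pi(N)\leq1$ for every $B$-module $N$.
\end{lemma}

\begin{proof}
    Choose an integral closed subscheme of $Y$ which is dominant and generically finite over $\Spec R$. Let $Y^+$ be its normalization in $\Frac R^+$. It is a limit of integral finite covers $Y_\alpha$, and $H^0(Y^+,\cO)=R^+$.

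    If $p=0$ in $R$, then $H^{>0}(Y_\alpha,\cO)$ dies on a further finite cover \cite[Theorem 1.5]{Bha12}. Otherwise, there is a further finite cover $Y_\beta$ such that $\RR\Gamma(Y_\alpha,\cO/p)\to\RR\Gamma(Y_\beta,\cO/p)$ factors through $H^0(Y_\beta,\cO)/p$ \cite[Theorem 1.11]{Bha20}. In both cases $R^+\to\RR\Gamma(Y^+,\cO)$ becomes an isomorphism after derived $p$-completion. So $R\to B$ factors through $\RR\Gamma(Y,\cO_Y)$, and Lemma~\ref{lem:index}(2) applies.
\end{proof}

\begin{lemma}\label{lem:sheets}
    Let $R_0\subseteq R$ be a finite extension of domains of degree $r$. Let $T\subseteq R_0^+$ be a subring containing the images of all $R_0$-embeddings $\sigma\colon R\to R_0^+$, and let $B$ be a $T$-algebra. Suppose $N$ is an $R\otimes_{R_0}B$-module which is torsion-free over $R_0$. Then $N$ has a filtration by submodules with $r$ quotients, on each of which $R$ acts through one of the maps $R\xrightarrow{\sigma}T\to B$.
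\end{lemma}

\begin{proof}
    Let $\mathfrak p_\sigma$ be the kernel of $\sigma\otimes1\colon R\otimes_{R_0}T\to T$. Inverting the nonzero elements of $R_0$ turns $R\otimes_{R_0}T$ into an $r$-dimensional algebra over $\Frac T$, whose maximal ideals come from the $\mathfrak p_\sigma$. A composition series of this algebra gives $\sigma_1,\ldots,\sigma_r$, possibly with repetitions, such that $\mathfrak p_{\sigma_1}\cdots\mathfrak p_{\sigma_r}$ is $R_0$-torsion. This product kills $N$. Filter $N$ by the submodules $\mathfrak p_{\sigma_1}\cdots\mathfrak p_{\sigma_i}N$.
\end{proof}

\begin{proposition}\label{prop:local}
    If $R$ is a complete Noetherian local ring and $M$ is a finitely generated $R$-module, then $\nu_\pi(M)\leq\adeg(M)$.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:filtration} and Lemma~\ref{lem:index}(1) and (4), we may assume that $R$ is a domain and $M$ is torsion-free of rank one.

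    We may also assume that the residue field $k$ is algebraically closed. Indeed, $R$ is finite over a power series subring $A_0$ over a coefficient field or Cohen ring. Let $A_0'$ be the corresponding power series ring with residue field $\overline k$, and set $R'=R\otimes_{A_0}A_0'$. This is a complete local ring, flat over $R$, whose closed fiber is $\overline k$. The module $M'=M\otimes_RR'$ embeds in a free $A_0'$-module, so its associated primes all have the same dimension. Thus $\adeg(M')=e(M')=e(R)$ by Example~\ref{ex:unmixed}. By Lemma~\ref{lem:index}(3) and (4), it suffices to treat $M'$, and we repeat the first reduction.

    Choose a system of parameters $x_1,\ldots,x_d$ which generates a reduction of the maximal ideal. Let $A$ be $k[[x]]$ if $R$ contains a field, and $W(k)[[x]]$ otherwise. There is a finite map $A\to R$. Let $R_0$ be its image and $r$ the degree of $R$ over $R_0$. Then
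    \begin{displaymath}
        e(R)=e((x);R)=r\cdot e((x);R_0).
    \end{displaymath}
    If $R$ contains a field, then $R_0=A$ and $e(R)=r$. There are three cases.

    \textit{Characteristic $p$.} The algebra $A^+$ is faithfully flat over $A$ \cite{HH92}. So $M\otimes_AA^+$ is torsion-free over $A$, and Lemma~\ref{lem:sheets} applies with $T=B=A^+$. Each $\sigma$ makes $A^+$ an absolute integral closure of $R$. By Lemma~\ref{lem:bhatt}, each of the $r$ quotients has $\nu_\pi\leq1$. Hence $\nu_\pi(M)\leq r$ by Lemma~\ref{lem:index}(1) and (3).

    \textit{Mixed characteristic.} The kernel of $A\to R$ is a prime of height one which does not contain $p$. So $R_0=A/(F)$ is as in Theorem~\ref{thm:factor}. As $R_0$ is Cohen--Macaulay, $e((x);R_0)$ is the length of $R_0/(x)$, which is $a$. Thus $e(R)=ra$.

    Take $A'$ and $\xi_1,\ldots,\xi_a$ from Theorem~\ref{thm:factor}, and set $N=M\otimes_AA'$. By flatness, $N$ is torsion-free over $R_0$. Let $N_i$ be the kernel of $\xi_1\cdots\xi_i$ on $N$, so that $N_0=0$ and $N_a=N$. Multiplication by $\xi_1\cdots\xi_{i-1}$ embeds $N_i/N_{i-1}$ in $N$, so this quotient is torsion-free over $R_0$. It is killed by $\xi_i$, so it is a module over $R\otimes_{R_0}B_i$ for a $p$-adically complete $R_0^+$-algebra $B_i$. Lemma~\ref{lem:sheets} with $T=R_0^+$ and Lemma~\ref{lem:bhatt} give $\nu_\pi(N_i/N_{i-1})\leq r$. Hence $\nu_\pi(M)\leq\nu_\pi(N)\leq ra$.

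    \textit{Equal characteristic zero.} Let $T\subseteq A^+$ be the finite $A$-algebra generated by all the $\sigma(R)$. There is a regular integral scheme $Z$ with a proper, surjective, generically finite morphism $h\colon Z\to\Spec T$ such that $\Spec(\sigma)\circ h$ factors through $\pi$ for every $\sigma$. To find it, form the fiber product over $T$ of the base changes of $Y$, take the closure of a closed point in its generic fiber, and resolve singularities \cite{Tem08}.

    Set $H=\RR\Gamma(Z,\cO_Z)\in D(T)$, and let $N$ be the quotient of $M\otimes_AT$ by its $A$-torsion. We view $N\Lo_TH$ in $D(R)$ through the action on $N$. By Lemma~\ref{lem:sheets}, it is an iterated extension of $r$ objects of the form $\RR\Gamma(Z,\LL h^\ast N')$, where $N'$ is a $T$-module and $R$ acts through some $\sigma$. Each of these lies in $\RR\pi_\ast\Dq(Y)$. So $\nu_\pi(N\Lo_TH)\leq r$, and it remains to show that $M\to N\Lo_TH$ splits in $D(R)$.

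    As $A$ is regular, $A\to H$ has a retraction $s$ in $D(A)$ \cite{Bha18}. By Grothendieck duality, $\Hom_{D(A)}(H,A)=H^0(Z,\omega_{Z/A})$, so $s$ defines a map $\cO_Z\to\omega_{Z/A}$. Grauert--Riemenschneider vanishing, in the generality of \cite[Theorem A]{Mur25}, says that $H^i(Z,\omega_{Z/A})=0$ for $i>0$. We obtain a map
    \begin{displaymath}
        H\to\RR\Gamma(Z,\omega_{Z/A})=\Hom_{D(A)}(H,A)\to\Hom_A(T,A)
    \end{displaymath}
    in $D(T)$ which sends $1$ to $s|_T$. Since $M$ is torsion-free, the formula $(m\otimes t)\otimes\lambda\mapsto\lambda(t)m$ defines an $R$-linear map $N\otimes_T\Hom_A(T,A)\to M$. The composite
    \begin{displaymath}
        M\to N\Lo_TH\to N\otimes_T\Hom_A(T,A)\to M
    \end{displaymath}
    is multiplication by $s(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Put $e=e(X)$ and $q=\cd(X)$. Set $\mathcal F_m=\RR\mathcal{H}om(J^{\otimes m},\cO_X)$. It is bounded below with coherent cohomology, and its formation commutes with flat base change.

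    Let $x$ be a closed point and $R=\widehat{\cO}_{X,x}$. By Proposition~\ref{prop:local}, applied to the identity of $R$, the map $\phi^e$ vanishes over $R$. By faithful flatness, its class in the stalk $\mathcal H^0(\mathcal F_e)_x$ is zero. So $\phi^e$ vanishes on an affine neighborhood of $x$, and these neighborhoods cover $X$.

    It follows that the map $\mathcal F_m\to\mathcal F_{m+e}$ induced by $\phi^e$ is zero on cohomology sheaves. The spectral sequence
    \begin{displaymath}
        H^i(X,\mathcal H^j(\mathcal F_m))\Rightarrow H^{i+j}(X,\mathcal F_m)
    \end{displaymath}
    lives in the columns $0\leq i\leq q$. It gives $H^0(X,\mathcal F_m)$ a filtration with $q+1$ steps, and our map raises this filtration by one. Therefore $H^0(X,\mathcal F_0)\to H^0(X,\mathcal F_{(q+1)e})$ is zero. It sends $1$ to $\phi^{(q+1)e}$. The remaining claims follow from Lemma~\ref{lem:nilpotence}.
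\end{proof}

\section{Bounds on generation time and sharpness}
\label{sec:bounds}

This section draws the consequences for generators and then tests the constant in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:time}
    Let $\pi$ and $n$ be as in Theorem~\ref{thm:main}.
    \begin{enumerate}
        \item If $G$ has generation time $g$ in $\Db(Y)$, then $\RR\pi_\ast G$ has generation time at most $n(g+1)-1$ in $\Db(X)$.
        \item If $\Dq(Y)=\overline{\langle G\rangle}_m$, then $\Dq(X)=\overline{\langle\RR\pi_\ast G\rangle}_{mn}$.
    \end{enumerate}
\end{corollary}

\begin{example}
    Let $X$ be an affine variety of dimension $d$ over a perfect field. It has an alteration $Y\to X$ with $Y$ smooth and quasi-projective \cite[Theorem 4.1]{dJ96}, and $\dim\Db(Y)\leq2d$ by \cite[Proposition 7.9]{Rou08}. Hence $\dim\Db(X)\leq(2d+1)e(X)-1$.
\end{example}

\begin{theorem}\label{thm:sharp}
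    Let $e,d\geq1$ and $q\geq0$.
    \begin{enumerate}
        \item There is an affine complex variety $X$ of dimension $d$, smooth away from one point, with $e(X)=e$ and with a resolution $\pi$ such that $\ell(\pi)=e$.
        \item In every positive characteristic, there is a projective scheme $X$ with $e(X)=e$ and $\cd(X)=q$, and a finite surjective $\pi$ such that $\ell(\pi)\geq e+q$. For $e=1$, the scheme $X$ is a smooth variety.
        \item In characteristic three, there is a threefold $X$ with $e(X)=2$ and $\cd(X)=1$, and a finite surjective $\pi$ such that $\ell(\pi)=4$.
    \end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
    The functor $\RR\pi_\ast$ is exact and preserves coproducts. So it sends $\langle G\rangle_{g+1}$ into $\langle\RR\pi_\ast G\rangle_{g+1}$, and $\overline{\langle G\rangle}_m$ into $\overline{\langle\RR\pi_\ast G\rangle}_m$. Now apply Theorem~\ref{thm:main}.
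\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1) and (2)]
    For (1), let $X\subseteq\mathbb A^{d+1}$ be given by
    \begin{displaymath}
        z^e=x_1^{de+1}+\cdots+x_d^{de+1}.
    \end{displaymath}
    It is integral, smooth away from the origin, and has multiplicity $e$ there. Let $\pi\colon Y\to X$ be a resolution on which $(x)\cO_Y=\cO_Y(-D)$ is invertible. Since $Y$ is normal, $z$ is a section of $\cO_Y(-dD)$.

    Let $K=K(x;\cO_X)$. The sheaves $\bigwedge^j\cO_Y^{\oplus d}\otimes\cO_Y(-(d-j)D)$ form a subcomplex of $\pi^\ast K$. It is exact, being a twist of the Koszul complex of the surjection $\cO_Y^{\oplus d}\to\cO_Y(-D)$. This device comes from proofs of the Brian\c{c}on--Skoda theorem \cite{LT81,MMRS25}. The map $z\colon\cO_Y\to\pi^\ast K$ factors through the subcomplex, so it is zero in the derived category. As $\pi^\ast K$ is a differential graded algebra, multiplication by $z$ on $\pi^\ast K$ is zero too. On the other hand, $z^{e-1}$ is nonzero on $K\simeq\mathbb C[z]/(z^e)$. So $\ell(\pi)\geq e$ by Lemma~\ref{lem:coghost}, and Theorem~\ref{thm:main} gives equality.

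    For (2), let $Y$ be an abelian variety of dimension $q$ over an algebraically closed field $k$ of characteristic $p$. Set $X=Y\times\Spec k[z]/(z^e)$. Let $\pi$ be multiplication by $p$ followed by the inclusion $Y\subseteq X$. Then $\LL\pi^\ast$ kills $z$. It also kills a basis $u_1,\ldots,u_q$ of $H^1(Y,\cO_Y)\subseteq\Hom(\cO_X,\cO_X[1])$. Since $H^\ast(Y,\cO_Y)$ is the exterior algebra on the $u_i$, the product $z^{e-1}u_1\cdots u_q$ is nonzero. Apply Lemma~\ref{lem:coghost}.
\end{proof}

The last example is a double cover branched along an inseparable multisection, in the spirit of Raynaud's surfaces \cite{Ray78}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
    Work over an algebraically closed field of characteristic three. Let $C$ be the smooth projective curve $v^2=s^5+1$, covered by $U_0=\{s\neq\infty\}$ and $U_1=\{s\neq0\}$. The \v{C}ech cocycles $v/s$ and $v/s^2$ form a basis of $H^1(C,\cO_C)$. Put $t=v/s^2$. We have
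    \begin{displaymath}
        t^3=v/s+v/s^6\quad\text{and}\quad(v/s)^3=vs^2+v/s^3.
    \end{displaymath}
    So the class of $t^3$ is nonzero, while $t^9=g_1-g_0$ for some $g_i\in\cO(U_i)$.

    Glue the schemes $\Spec\cO(U_i)[x_i,y]$ by $x_1=x_0+ty$. The result is a rank two vector bundle $V\to C$, whose graded algebra of functions we denote by $\bigoplus_n\mathcal A_n$. The expressions $x_i^9-g_iy^9$ glue to a function $b$ on $V$. Let
    \begin{displaymath}
        X=\{z^2=b\}\subseteq V\times\mathbb A^1.
    \end{displaymath}
    This is an integral hypersurface with $e(X)=2$. It is affine over $C$ and contains a copy of $C$, so $\cd(X)=1$.

    The monomials $x_i^4$, $x_i^3y$, $x_iy^3$, $y^4$ span a subbundle $\mathcal U\subseteq\mathcal A_4$. We put its sections in square brackets. Let $K$ be the Koszul complex on $V$ of the map $\mathcal U\otimes\cO_V\to\cO_V$, and let $K_X$ be its pullback to $X$.

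    First, we construct $\pi$. Let $C'\to C$ be the finite cover with $\cO_{C'}=\cO_C^{1/9}$. On $V\times_CC'$, the expressions $x_i-g_i^{1/9}y$ glue to a function $\lambda$ with $\lambda^9=b$. Let $Y$ be the double cover $w^2=\lambda$. Setting $z=w^9$ defines a finite surjective morphism $\pi\colon Y\to X$. Now $\lambda^4=\lambda^3\lambda$ is a global section of the pullback of $\mathcal U$, and $z=w\lambda^4$. So exterior multiplication by $w[\lambda^4]$ is a null-homotopy for multiplication by $z$ on $\pi^\ast K_X$.

    By Lemma~\ref{lem:coghost} and Theorem~\ref{thm:main}, it now suffices to show that $z^3=zb$ is nonzero in $H^0(X,K_X)$. This group is $H^0(V,K)\oplus zH^0(V,K)$, so we must show that $b\neq0$ in $H^0(V,K)$.

    The pushforward of $K$ to $C$ is graded, and its summand of degree nine is
    \begin{displaymath}
        \mathcal A_1\otimes{\textstyle\bigwedge^2}\mathcal U\to\mathcal A_5\otimes\mathcal U\to\mathcal A_9.
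    \end{displaymath}
    Filter it by the degree in $y$, counting also the factors in brackets. The gluing preserves this filtration and is the identity on its graded pieces. Let $\overline K$ be the quotient by the part of $y$-degree at least four.

    Over $U_i$, with $x=x_i$, the complex $\overline K$ is the sum of its pieces of $y$-degree $0,1,2,3$. Their ranks are $(0,1,1)$, $(1,2,1)$, $(1,2,1)$, and $(1,3,1)$. The second differential is surjective in each. The boundaries in the middle term are spanned by $x\beta$, $y\beta$, and $x\gamma$, where
    \begin{displaymath}
        \beta=x^4[x^3y]-x^3y[x^4],\qquad\gamma=x^4[xy^3]-xy^3[x^4].
    \end{displaymath}
    So the only homology of $\overline K$ is in the middle term, in $y$-degree three. It is freely generated by
    \begin{displaymath}
        \eta=x^3y^2[x^3y]-x^2y^3[x^4].
    \end{displaymath}
    Thus $\overline K\simeq\cO_C[1]$ and $H^0(C,\overline K)=H^1(C,\cO_C)$.

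    Over $U_i$, the image of $b$ in $\overline K$ is the differential of $x_i^5[x_i^4]$. On the overlap, with $x=x_0$, we compute in $\overline K$:
    \begin{align*}
        x_1^5[x_1^4]&=(x^5-tx^4y+t^2x^3y^2+t^3x^2y^3)\big([x^4]+t[x^3y]+t^3[xy^3]\big)\\
        &=x^5[x^4]+t\,x\beta-t^2y\beta+t^3(x\gamma+\eta).
    \end{align*}
    Hence, up to sign, $b$ maps to the class of $t^3$ in $H^1(C,\cO_C)$, which is nonzero.
\end{proof}

\end{document}
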